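\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{definition}{Definition}
\renewcommand{\qedsymbol}{\emph{Q.E.D.}}

\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\ri}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Calogero models of arbitrary root systems as projections of free motion on symmetric spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The hyperbolic Calogero model of every irreducible root system, with arbitrary
repulsive couplings, is shown to be an invariant subsystem of a Hamiltonian
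reduction of the geodesic motion on a group $U(m,m)$. Its trajectories are the
radial parts of the paths of a charged particle on
$SU(m,m)/S(U(m)\times U(m))$ in a constant magnetic field, and they are found by
diagonalizing one explicit matrix. This extends the projection method of
Olshanetsky and Perelomov to $E_8$, $F_4$ and $G_2$. The field can be removed by
changing the symmetric space. The new space is Riemannian for the classical root
systems, for $E_6$ and $E_7$, and in explicit ranges of the couplings for $F_4$
and $G_2$; otherwise it is pseudo-Riemannian. Conversely, a Hamiltonian of
Calogero shape is solvable by projection only if its vectors form a root system
and its couplings are Weyl invariant.
\end{abstract}

\section{Introduction}

The many-body systems of Calogero, Sutherland and Moser \cite{Cal,Sut,Mos} can be
solved because their trajectories are projections of much simpler ones. This
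paper determines how far that mechanism reaches. We work with the classical
hyperbolic models
\begin{equation}\label{H}
H(q,p)=\frac12\langle p,p\rangle+V(q),\qquad
V(q)=\sum_{\alpha\in\R_+}\frac{g_\alpha^2}{\sinh^2\alpha(q)} .
\end{equation}
Here $q$ and $p$ vary in a Euclidean space $\h$, the set $\R_+$ is a positive
half of a crystallographic root system $\R$, and the couplings $g_\alpha>0$ are
Weyl invariant.

Olshanetsky and Perelomov \cite{OP1,OP2} integrated the models of classical type,
for restricted couplings, by projecting the geodesics of a symmetric space of
negative curvature to its Weyl chamber. Kazhdan, Kostant and Sternberg \cite{KKS}
recognized this procedure as Hamiltonian reduction. Feh\'er and Pusztai \cite{FP1}
performed the reduction at every value of the momentum map, and found that the
outcome is a spin model unless the momentum is very special. They drew attention
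to the unexplained absence of any link between symmetric spaces and the models of
exceptional type. Soon afterwards \cite{FP2} they obtained the $BC_n$ model with
three couplings from geodesics on the group $SU(n,n)$ itself.

The exceptional models were treated by other means. Their Lax pairs were found in
\cite{DHP,BCS1,BCS2} and traced to Dunkl operators in \cite{Cha}, and a
non-semisimple structure group was used in \cite{HM}. A Lax equation supplies
constants of motion, but not trajectories. To our knowledge, apart from $BC_n$,
the trajectories of \eqref{H} have been obtained from a matrix exponential only
for root systems with a minuscule weight \cite{CFS} and for their foldings. This
leaves out $E_8$, as well as $F_4$ and $G_2$ with independent couplings.

In \cite{OP1,KKS,FP1,FP2} the space $\h$ is a maximal flat. We only require it to
lie in a flat, and we look for an invariant symplectic subsystem of the reduced
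space along which the spin is constant. We call such a subsystem a \emph{sector}.
Every model \eqref{H} turns out to be a sector, by one construction that works
for all irreducible root systems. Let $\Lambda$ be the set of shortest roots, and
define the matrix $J=J(q,p)$, indexed by $\Lambda$, by
\begin{equation}\label{Jintro}
J_{\mu\nu}=\mu(p)\,\delta_{\mu,\nu}
+\frac{\ri k_{\mu-\nu}}{\sinh(\mu-\nu)(q)}
+2\ri k_\mu\bigl(\coth\mu(q)-1\bigr)\delta_{\mu,-\nu}.
\end{equation}
The constants $k_\alpha$ are the rescaled couplings \eqref{k}, and the middle term
is present only if $\mu-\nu\in\R$. Put $\hat q=\operatorname{diag}(\mu(q))$. Then
for the solution with initial value $(q,p)$,
\begin{equation}\label{solintro}
\text{the eigenvalues of }\ e^{\hat q}e^{tJ}e^{tJ^*}e^{\hat q}\ \text{ are }\
e^{2\mu(q(t))},\quad\mu\in\Lambda .
\end{equation}
The size of the matrices is $6$ for $G_2$, $24$ for $F_4$ and $240$ for $E_8$.
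Behind \eqref{solintro} stands the motion in a constant magnetic field on the
symmetric space of $SU(m,m)$, where $2m=|\Lambda|$.

We also prove that no other Hamiltonians of this shape can be solved in this way.
Let $\R$ in \eqref{H} be an arbitrary finite set of vectors, with arbitrary
positive couplings. If the trajectories obey any formula of the type
\eqref{solintro}, then $\R$ is a root system and the couplings are invariant. The
class of Hamiltonians singled out in \cite{OP1} is therefore exactly the class to
which the projection method applies.

Several ingredients are known. The two-sided reduction is taken from \cite{FP2},
and for $BC_n$ the construction of Section 3 amounts to that of \cite{FP2}; see
also \cite{Pus}. The matrix \eqref{Jintro} is a gauge transform of a root type Lax
matrix of Bordner, Corrigan and Sasaki \cite{BCS1,BCS2}, up to a constant term. We
claim no novelty for its Lax equation, although the proof given below is
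self-contained. The new points are its interpretation as the velocity of a
geodesic, the removal of the field when there is no minuscule weight, and the
converse.

Section 2 fixes the notation and gives a criterion for recognizing a sector.
Section 3 proves \eqref{solintro} in Theorem \ref{thm:main}. Section 4 returns to
geodesics on symmetric spaces, without a field; the results are Theorem
\ref{thm:geo} and, for the elliptic models, Proposition \ref{prop:ell}. The
characterization of the Calogero models is Theorem \ref{thm:iff} in Section 5.
Section 6 describes what remains open, and Appendix A contains the eigenvalue
computations used in Section 4.

\section{Preliminaries on the free motion and its sectors}

\subsection{Conventions on root systems}

We write $\alpha(q)=\langle\alpha,q\rangle$ and $\alpha^\vee=2\alpha/|\alpha|^2$.
Root systems may be non-reduced. Until Section 5, $\R$ is irreducible and spans
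$\h$, and $W$ is its Weyl group. The position $q$ lies in the open Weyl chamber
$\check\h$, and the equations of motion are
\begin{equation}\label{eom}
\dot q=p,\qquad
\dot p=-\nabla V=2\sum_{\alpha\in\R_+}g_\alpha^2\,
\frac{\cosh\alpha(q)}{\sinh^3\alpha(q)}\,\alpha .
\end{equation}
By conservation of energy, all solutions exist for all real times. We define the
$W$ invariant numbers $k_\alpha>0$ by
\begin{equation}\label{k}
|\alpha|^2g_\alpha^2=k_\alpha(2k_\alpha+k_{2\alpha}),\qquad\alpha\in\R,
\end{equation}
with the convention that $k_\beta=0$ for $\beta\notin\R$.

The shortest roots form a single $W$ orbit $\Lambda$. We denote its cardinality by
$2m$, put $\Lambda_+=\Lambda\cap\R_+$, and write $k$ for the common value of
$k_\mu$ on $\Lambda$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{small}
\langle\mu,\alpha^\vee\rangle\in\{0,\pm1\}\qquad
\text{for }\mu\in\Lambda,\ \alpha\in\R,\ \alpha\ne\pm\mu .
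\end{equation}
On the space $\C^\Lambda$, with orthonormal basis $e_\mu$, we use the operators
\begin{equation}\label{ops}
\hat x\,e_\mu=\mu(x)e_\mu\quad(x\in\h),\qquad
s_\alpha e_\mu=e_{s_\alpha\mu},\qquad Ce_\mu=e_{-\mu},\qquad
h_\alpha=\widehat{\alpha^\vee}.
\end{equation}
The operator $C$ commutes with $s_\alpha$ and anticommutes with $\hat x$, and
$s_\alpha h_\alpha=-h_\alpha s_\alpha$.

\subsection{Reduction of the free motion on a group}

Let $\E$ be a finite dimensional complex vector space with a non-degenerate
Hermitian form, and let $X^*$ denote the adjoint of an operator $X$. Let
$G\subset GL(\E)$ be a closed subgroup, stable under $*$, such that
$\operatorname{Re}\tr(XY)$ is non-degenerate on its Lie algebra $\G$. We put
\[
G_+=\{u\in G\mid u^*u=1\},\qquad X_\pm=\tfrac12(X\mp X^*),\qquad
\G=\G_++\G_- .
\]
Then $G/G_+$ is a symmetric space. It is Riemannian, of non-positive curvature, if
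the Hermitian form is positive.

The geodesic motion on $G$ has the phase space $G\times\G=\{(g,J)\}$, with
canonical one-form and flow
\[
\vartheta=\gamma^{-1}\operatorname{Re}\tr(Jg^{-1}dg),\qquad
(g,J)\mapsto(ge^{tJ},J).
\]
The constant $\gamma>0$ is a normalization. If $G$ is a direct product, we allow
one such constant for each factor. The group $G_+\times G_+$ acts by
$(g,J)\mapsto(u_Lgu_R^{-1},u_RJu_R^{-1})$. Fixing its momentum map means imposing
\begin{equation}\label{mom}
(gJg^{-1})_+=\xi^L,\qquad J_+=\xi^R
\end{equation}
with constant $\xi^L,\xi^R\in\G_+$. The reduced space is the quotient of the
solution set of \eqref{mom} by the stabilizers of $\xi^L$ and $\xi^R$. For
$\xi^R=0$ this is the reduction of the geodesic motion on $G/G_+$ studied in
\cite{FP1}.

A \emph{weight map} is a linear map $\h\ni x\mapsto\hat x\in\G_-$ with two
properties. First, $\E$ is a direct sum of subspaces on which $\hat x$ acts as
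$\mu(x)$, for certain $\mu\in\h$. Second,
$\gamma^{-1}\tr(\hat x\hat y)=\langle x,y\rangle$. An operator $X$ has weight
$\beta$ if $[\hat x,X]=\beta(x)X$ for all $x$. The component of weight zero of any
operator $X$ is written $X_0$.

\begin{definition}
The model \eqref{H} is a \emph{sector} of the free motion on $G$, at the momentum
$(\xi^L,\xi^R)$, if there are a weight map and a smooth map
$j(q,p)=(e^{\hat q},J(q,p))$ into the solution set of \eqref{mom} with the
following properties.
\begin{enumerate}
\item[(S1)] $j^*\vartheta=\langle p,dq\rangle$.
\item[(S2)] For every solution of \eqref{eom}, writing $J(t)=J(q(t),p(t))$, we have
\begin{equation}\label{S2}
e^{\hat q(0)}e^{tJ(0)}=u_L(t)\,e^{\hat q(t)}\,u_R(t)^{-1},\qquad
J(0)=u_R(t)J(t)u_R(t)^{-1},
\end{equation}
where $u_L(t),u_R(t)\in G_+$ commute with $\xi^L$ and $\xi^R$, respectively.
\end{enumerate}
\end{definition}

In other words, $j$ induces a symplectic map into the reduced space, and this map
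intertwines the Calogero flow with the reduced geodesic flow. Multiplying the
first equation in \eqref{S2} by its adjoint, we obtain the projection formula
\begin{equation}\label{proj}
e^{\hat q(0)}e^{tJ(0)}e^{tJ(0)^*}e^{\hat q(0)}
=u_L(t)\,e^{2\hat q(t)}\,u_L(t)^{-1}.
\end{equation}
All our sectors come from the following criterion.

\begin{lemma}\label{lem:crit}
Suppose we are given a weight map and smooth functions $A,B:\check\h\to\G_+$ with
$A_0=B_0$. Put
\begin{equation}\label{JJ}
J=\hat p+e^{-\hat q}Ae^{\hat q}-B,\qquad
J'=e^{\hat q}Je^{-\hat q}=\hat p+A-e^{\hat q}Be^{-\hat q}.
\end{equation}
Assume that
\begin{enumerate}
\item[(a)] $\xi^L=J'_+$ and $\xi^R=J_+$ are constant, and
$[A,\xi^L]=[B,\xi^R]=0$;
\item[(b)] $[A,J']_0=\widehat{\nabla V}$.
\end{enumerate}
Then $(e^{\hat q},J)$ makes \eqref{H} a sector at the momentum $(\xi^L,\xi^R)$.
\end{lemma}

\begin{proof}
Since $J_0=J'_0=\hat p$, property (S1) holds. Let the dot denote the derivative
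along \eqref{eom}, and put $D=\dot J+[B,J]$. Substituting
$e^{\hat q}Be^{-\hat q}=\hat p+A-J'$, we find
\[
e^{\hat q}De^{-\hat q}=\dot J'+[A,J'] .
\]
By (a), both $D$ and $e^{\hat q}De^{-\hat q}$ are self-adjoint. Hence
$e^{\hat q}De^{-\hat q}=e^{-\hat q}De^{\hat q}$, so $D$ commutes with
$e^{2\hat q}$. For $q$ outside finitely many hyperplanes this says that $D=D_0$,
and by continuity $D=D_0$ everywhere. Therefore
\[
D=(\dot J'+[A,J'])_0=-\widehat{\nabla V}+[A,J']_0=0 .
\]

Along a solution of \eqref{eom}, solve $\dot u_L=u_LA$ and $\dot u_R=u_RB$ with
$u_L(0)=u_R(0)=1$. By (a), these elements of $G_+$ commute with $\xi^L$ and
$\xi^R$, respectively. The curve $g=u_Le^{\hat q}u_R^{-1}$ satisfies
$g^{-1}\dot g=u_RJu_R^{-1}$, and the derivative of the right-hand side is
$u_RDu_R^{-1}=0$. This gives \eqref{S2}.
\end{proof}

\section{Calogero models from the free motion on $U(m,m)$}

We now take $\E=\C^\Lambda$ with its positive form, and
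\[
G=\{g\mid g^*Cg=C\}\simeq U(m,m),\qquad G_+\simeq U(m)\times U(m).
\]
The space $\G_+$ consists of the anti-Hermitian matrices that commute with $C$, and
$\G_-$ consists of the Hermitian matrices that anticommute with $C$. The map
$x\mapsto\hat x$ of \eqref{ops} is a weight map for a suitable $\gamma$, because
$W$ acts irreducibly on $\h$.

For $\alpha\in\R_+$, let $b_\alpha(q)$ be the diagonal matrix whose entry at $\mu$
is $\cosh\alpha(q)$ if $\langle\mu,\alpha^\vee\rangle=\pm1$, and $1$ otherwise. It
commutes with $s_\alpha$ and with $C$. We set
\begin{equation}\label{AB}
A=-\ri\sum_{\alpha\in\R_+}\frac{k_\alpha}{\sinh^2\alpha(q)}\,s_\alpha,\qquad
B=-\ri\sum_{\alpha\in\R_+}\frac{k_\alpha}{\sinh^2\alpha(q)}\,b_\alpha(q)s_\alpha .
\end{equation}
Both matrices lie in $\G_+$, and they have the same diagonal.

Let us compute the matrices \eqref{JJ}. The root $\alpha$ contributes to the
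entries $(\mu,s_\alpha\mu)$. Put $n=\langle\mu,\alpha^\vee\rangle$ and
$x=\alpha(q)$, so that $\mu-s_\alpha\mu=n\alpha$. For $n=0$ the contributions of
$A$ and $B$ cancel. For $n=1$ and $n=2$ the contributions to $J'$ are
\[
-\ri k_\alpha\frac{1-e^{x}\cosh x}{\sinh^2x}=\ri k_\alpha(\coth x+1),\qquad
-\ri k_\alpha\frac{1-e^{2x}}{\sinh^2x}=2\ri k_\alpha(\coth x+1),
\]
respectively. For $n=-1$ and $n=-2$ one replaces $x$ by $-x$. By \eqref{small} no
other values of $n$ occur. Thus
\begin{equation}\label{Jprime}
J'=\hat p+\ri\sum_{\alpha\in\R_+}k_\alpha\coth\alpha(q)\,h_\alpha s_\alpha+\xi^L,
\qquad
\xi^L=\ri\sum_{\alpha\in\R_+}k_\alpha|h_\alpha|s_\alpha ,
\end{equation}
where $|h_\alpha|$ is the diagonal matrix with entries
$|\langle\mu,\alpha^\vee\rangle|$. The first two terms of $J'$ are Hermitian, and
$\xi^L$ is anti-Hermitian. Moreover, $\xi^L$ commutes with the action of $W$, and
therefore with $A$.

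To pass from $J'$ to $J$ we multiply the same entries by $e^{-nx}$. For $n=\pm1$
the result is $\pm\ri k_\alpha/\sinh x$. The values $n=\pm2$ occur only for
$\mu=\pm\alpha$, and there the result is $2\ri k(\coth\mu(q)-1)$. If two elements
of $\Lambda$ differ by a root, then they are exchanged by the reflection in that
root, since they have equal length. Hence $J$ is the matrix \eqref{Jintro}. Its
anti-Hermitian part is
\begin{equation}\label{xiR}
\xi^R=-2\ri k\,C ,
\end{equation}
which is central in $\G_+$. This verifies condition (a) of Lemma \ref{lem:crit}.

For condition (b) we need the diagonal of $[A,J']$. The terms $\hat p$ and $\xi^L$
in \eqref{Jprime} do not contribute. If $\alpha$ and $\beta$ are not proportional,
then $s_\alpha\mu=s_\beta\mu$ forces $\mu$ to be orthogonal to both roots, so
$[s_\alpha,h_\beta s_\beta]$ has zero diagonal. If they are proportional, this
commutator equals $-2h_\beta$. Consequently
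\begin{equation}\label{force}
[A,J']_0=-2\sum_{\alpha\parallel\beta}k_\alpha k_\beta\,
\frac{\coth\beta(q)}{\sinh^2\alpha(q)}\,h_\beta ,
\end{equation}
the sum being over ordered pairs of proportional positive roots. The terms with
$\alpha\ne\beta$ exist only for $BC_n$. There we use $h_{2\alpha}=h_\alpha/2$ and
\[
\frac{\coth2x}{2\sinh^2x}+\frac{\coth x}{\sinh^22x}=\frac{\cosh x}{2\sinh^3x}.
\]
In all cases \eqref{force} becomes
\[
[A,J']_0=-2\sum_{\alpha\in\R_+}
\frac{k_\alpha(2k_\alpha+k_{2\alpha})}{|\alpha|^2}\,
\frac{\cosh\alpha(q)}{\sinh^3\alpha(q)}\,\hat\alpha ,
\]
which equals $\widehat{\nabla V}$ by \eqref{eom} and \eqref{k}. Lemma
\ref{lem:crit} and formula \eqref{proj} now yield our main result.

\begin{theorem}\label{thm:main}
Let $\R$ be any irreducible root system, with any Weyl invariant positive
couplings, and let $2m$ be the number of its shortest roots. Then the Calogero
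model \eqref{H} is a sector of the free motion on $U(m,m)$, at the momentum given
by \eqref{Jprime} and \eqref{xiR}. The matrix $J(q,p)$ is \eqref{Jintro}. For the
solution with initial value $(q,p)$ and for every real $t$, the eigenvalues of
\[
e^{\hat q}\,e^{tJ(q,p)}\,e^{tJ(q,p)^*}e^{\hat q}
\]
are the numbers $e^{2\mu(q(t))}$, $\mu\in\Lambda$.
\end{theorem}

For generic initial positions these eigenvalues are distinct at $t=0$. Their
labels then extend to all $t$ by analyticity, and the labelled eigenvalues
determine $q(t)$ because $\Lambda$ spans $\h$.

\begin{remark}
The quotient $G/G_+$ is the Hermitian symmetric space
$SU(m,m)/S(U(m)\times U(m))$, with complex structure $I(Y)=\ri CY$ on $\G_-$. Let
$c(t)$ be the image in $G/G_+$ of the geodesic $ge^{tJ}$ of $G$. Its horizontal
lift is $ge^{tJ}e^{-tJ_+}$, with left-trivialized velocity
$e^{tJ_+}J_-e^{-tJ_+}$. By \eqref{xiR},
\[
\nabla_{\dot c}\,\dot c=-4k\,I\dot c .
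\]
This is the Lorentz equation for a constant magnetic field, whose strength is
proportional to the coupling of the shortest roots. By \eqref{S2}, the Calogero
trajectory is the radial part of $c(t)$. For $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$
one has $m=3$, $12$, $36$, $63$ and $120$, respectively.
\end{remark}

\begin{remark}
The relation $\dot J+[B,J]=0$ is an identity between meromorphic functions. It
therefore survives the substitution $(q,p)\mapsto(\ri q,\ri p)$, which turns
\eqref{eom} into the equations of the repulsive trigonometric model. After this
substitution $J$ is anti-Hermitian, while $A$ and $B$ remain in $\G_+$. Hence the
trigonometric model of every root system is obtained in the same way from the
compact Grassmannian $U(2m)/(U(m)\times U(m))$. With $g(t)=e^{\ri\hat q}e^{tJ}$,
the numbers $e^{2\ri\mu(q(t))}$ are the eigenvalues of $g(t)Cg(t)^{-1}C$.
\end{remark}

\section{Sectors without a field and elliptic Lax pairs}

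We now look for sectors with $\xi^R=0$, that is, for sectors of the geodesic motion
on a symmetric space $G/G_+$. Throughout this section $G=GL(\E)$. The idea is to
replace the entries of \eqref{Jintro} that join $\mu$ to $-\mu$ by two steps
through a space of weight zero.

\subsection{Frozen spins}

Assume that a weight map is given. By a \emph{frozen spin} we mean a collection of
operators $a_\alpha$ of weight $\alpha$ ($\alpha\in\R$), and self-adjoint
operators $d_\alpha$ of weight zero ($\alpha\in\R_+$), such that
$a_{-\alpha}=a_\alpha^*$ and
\begin{equation}\label{frozen}
[a_\alpha,a_{-\alpha}]=g_\alpha^2\,\hat\alpha,\qquad [T_\alpha,\xi]=0
\qquad(\alpha\in\R_+).
\end{equation}
Here we use the notation
\[
T_\alpha=a_\alpha+a_{-\alpha}+d_\alpha,\qquad \xi=\sum_{\alpha\in\R}a_\alpha .
\]
The second relation in \eqref{frozen} is the condition of \cite{OP1} and
\cite[Section 4.2]{FP1} for a constant spin, with $q$ confined to a subspace of
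the flat.

\begin{lemma}\label{lem:frozen}
A frozen spin makes \eqref{H} a sector at the momentum $(\ri\xi,0)$, with
\begin{equation}\label{Jgeo}
J=\hat p+\ri\sum_{\alpha\in\R}\frac{a_\alpha}{\sinh\alpha(q)} .
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:crit} to
\[
A=-\ri\sum_{\alpha\in\R_+}\frac{T_\alpha}{\sinh^2\alpha(q)},\qquad
B=-\ri\sum_{\alpha\in\R_+}
\frac{\cosh\alpha(q)\,(a_\alpha+a_{-\alpha})+d_\alpha}{\sinh^2\alpha(q)} .
\]
Then $J$ is the self-adjoint operator \eqref{Jgeo}, and
\[
J'=\hat p+\ri\sum_{\alpha\in\R}(\coth\alpha(q)+1)a_\alpha .
\]
Thus $J'_+=\ri\xi$, and this commutes with $A$ by \eqref{frozen}. Finally,
\[
[A,J']_0=\sum_{\alpha\in\R}\frac{\coth\alpha(q)+1}{\sinh^2\alpha(q)}\,
[a_{-\alpha},a_\alpha]=\widehat{\nabla V}. \qedhere
\]
\end{proof}

Suppose first that $\R$ has a minuscule weight, and let $\Omega$ be its $W$ orbit.
We use the operators $\hat x$ and $s_\alpha$ on $\C^\Omega$, defined as in
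\eqref{ops}, and put $T_\alpha=k_\alpha s_\alpha$. This operator has components of
weights $\pm\alpha$ and $0$ only, and
$[a_\alpha,a_{-\alpha}]=k_\alpha^2h_\alpha=g_\alpha^2\hat\alpha$. The operator
$\xi$ commutes with $W$, so \eqref{frozen} holds. The resulting matrices
\eqref{Jgeo} are the minimal Lax matrices of \cite{BCS1,CFS}.

For a general $\R$ we return to $\C^\Lambda$. Let $\xi_1$ be the symmetric matrix
with entries $k_{\mu-\nu}$, $\mu,\nu\in\Lambda$. It commutes with $W$ and with
$C$. Choose a sign $\eta=\pm1$, and let $\mathcal F\subset\C^\Lambda$ be the span
of the vectors $f_\mu=e_\mu+\eta e_{-\mu}$. We define
\begin{equation}\label{Gamma}
\Gamma=\Bigl(2+\frac{\eta}{k}\,\xi_1\Bigr)\Big|_{\mathcal F},\qquad
Z=\mathcal F/\ker\Gamma .
\end{equation}
Let $z_\mu$ be the image of $f_\mu$ in $Z$. We equip $Z$ with the non-degenerate,
$W$ invariant Hermitian form $(z_\mu,z_\nu)=\frac12(f_\mu,\Gamma f_\nu)$. Then
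\begin{equation}\label{z}
z_{-\mu}=\eta z_\mu,\qquad (z_\mu,z_\mu)=2+\frac{k_{2\mu}}{k},\qquad
\sum_{\nu\in\Lambda_+}(z_\nu,z_\mu)f_\nu=\Gamma f_\mu .
\end{equation}

Let $\E$ be the orthogonal sum $\C^\Lambda\oplus Z$. The group $W$ acts on both
summands, and we let $\hat x$ act on $Z$ by zero. Writing $vw^*$ for the operator
$y\mapsto(w,y)v$, we put
\begin{equation}\label{T}
T_\alpha=
\begin{cases}
k_\alpha s_\alpha, & \alpha\notin\Lambda,\\[2pt]
k\,(s_\alpha-\eta\,v_\alpha v_\alpha^*), & \alpha\in\Lambda,
\end{cases}
\qquad\text{where}\quad v_\alpha=f_\alpha-\eta z_\alpha .
\end{equation}
Differences of a reflection and an operator of rank one are familiar from Brauer
algebras and infinitesimal Krammer representations \cite{CFW,Mar}.

For $\alpha\in\Lambda$, the components of weights $\pm2\alpha$ cancel in
\eqref{T}. Hence every $T_\alpha$ has components of weights $\pm\alpha$ and $0$
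only. Its component of weight $\alpha$ is
\begin{equation}\label{a}
a_\alpha=k_\alpha\sum_{\langle\mu,\alpha^\vee\rangle=1}e_\mu e_{\mu-\alpha}^*
+k\,(e_\alpha z_\alpha^*+\eta\,z_\alpha e_{-\alpha}^*),
\end{equation}
where the last term is present only for $\alpha\in\Lambda$.

We check the first relation in \eqref{frozen}. On the vectors $e_\mu$ with
$\mu\ne\pm\alpha$, the commutator $[a_\alpha,a_{-\alpha}]$ acts as
$k_\alpha^2h_\alpha$. This agrees with $g_\alpha^2\hat\alpha$: either
$k_{2\alpha}=0$, or $\alpha$ is a shortest root of $BC_n$ and both operators kill
these vectors. For $\alpha\in\Lambda$, the commutator multiplies $e_{\pm\alpha}$ by
\[
\pm k^2(z_\alpha,z_\alpha)=\pm|\alpha|^2g_\alpha^2 .
\]
On $Z$ the products $a_\alpha a_{-\alpha}$ and $a_{-\alpha}a_\alpha$ coincide. The
first relation follows.

Summing \eqref{a} over $\R$, we get
\[
\xi=\xi_1+k\sum_{\nu\in\Lambda_+}(z_\nu f_\nu^*+f_\nu z_\nu^*).
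\]
This operator is self-adjoint and commutes with $W$. By \eqref{Gamma} and
\eqref{z},
\[
\xi v_\alpha=\xi_1f_\alpha+2kz_\alpha-\eta k\,\Gamma f_\alpha
=-2\eta k\,v_\alpha .
\]
So $\xi$ also commutes with $v_\alpha v_\alpha^*$, and the second relation in
\eqref{frozen} holds.

We have thus found a frozen spin for every $\R$ and all couplings. The form on
$\E$ is positive exactly when $\Gamma\ge0$, and the eigenvalues of $\Gamma$ are
computed in Appendix A. Since $\hat q$ and $J$ are traceless, the geodesics stay
in the symmetric space of the special linear group. In the next statement, $g_s$
and $g_l$ are the couplings of the short and the long roots.

\begin{theorem}\label{thm:geo}
For every irreducible root system and all Weyl invariant positive couplings, the
model \eqref{H} is a sector of the geodesic motion on a symmetric space
$SL(a+b,\C)/SU(a,b)$. One can take $b=0$, so that the space is Riemannian and of
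non-compact type, in the following cases:
\begin{enumerate}
\item[(i)] $A_n$, $B_n$, $C_n$, $D_n$, $BC_n$, $E_6$ and $E_7$, with arbitrary
couplings;
\item[(ii)] $F_4$, with $g_s^2/18\le g_l^2\le g_s^2/2$;
\item[(iii)] $G_2$, with $3g_l^2\le4g_s^2$.
\end{enumerate}
For $E_8$ one can take $(a,b)=(352,8)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:frozen}, the frozen spin \eqref{T} gives the first statement.
The reduced root systems in (i) have minuscule weights, and for them we use
$\C^\Omega$ instead. For $BC_n$, $G_2$ and $E_8$ we take $\eta=-1$, and for $F_4$
we take $\eta=1$. The signatures are then read off from Appendix A.
\end{proof}

\subsection{Lax representation of the elliptic models}

The relations \eqref{frozen} do not involve the function $\sinh$, so they apply to
the elliptic potential as well. Let $\sigma$ and $\wp$ be the Weierstrass
functions, and put $\Phi(x)=\sigma(w-x)/(\sigma(w)\sigma(x))$, where $w$ is a
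spectral parameter. We use the standard identities \cite{Kri}
\begin{align}
\Phi(x)\Phi(-x)&=\wp(w)-\wp(x),\label{id1}\\
\Phi(x)\Phi'(y)-\Phi'(x)\Phi(y)&=(\wp(x)-\wp(y))\,\Phi(x+y).\label{id2}
\end{align}

\begin{proposition}\label{prop:ell}
Let $a_\alpha,d_\alpha$ be a frozen spin, for instance the one defined by
\eqref{T}. The equations of motion for the potential
$\sum_{\alpha\in\R_+}g_\alpha^2\wp(\alpha(q))$ imply $\dot L=[L,M]$, where
\begin{align*}
L&=\hat p+\ri\sum_{\alpha\in\R}\Phi(\alpha(q))\,a_\alpha,\\
M&=\ri\sum_{\alpha\in\R}\Phi'(\alpha(q))\,a_\alpha
-\ri\sum_{\alpha\in\R_+}\wp(\alpha(q))\,d_\alpha .
\end{align*}
\end{proposition}

\begin{proof}
We have $[\hat p,M]=\dot L-\hat{\dot p}$, so we must show that
$[L-\hat p,M]=\hat{\dot p}$. By \eqref{id2}, the component of $[L-\hat p,M]$ of
weight $\beta\ne0$ is the component of the same weight of
\[
-\Phi(\beta(q))\sum_{\alpha\in\R_+}\wp(\alpha(q))\,[T_\alpha,\xi]=0 .
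\]
By the derivative of \eqref{id1}, the component of weight zero is
\[
-\sum_{\alpha\in\R_+}\wp'(\alpha(q))\,[a_\alpha,a_{-\alpha}]=\hat{\dot p}.
\qedhere
\]
\end{proof}

Thus every elliptic Calogero model has a Lax matrix of the type $A$ spin form of
\cite{KBBT}. As a function of $w$ it has a single simple pole per period cell,
with constant residue.

\section{Hamiltonians solvable by the projection method}

In this section $\R=-\R$ is an arbitrary finite set of non-zero vectors spanning
$\h$. The set $\R_+$ contains one vector from each pair $\pm\alpha$, and the
numbers $g_\alpha=g_{-\alpha}>0$ are arbitrary. Proportional vectors are allowed.
We consider \eqref{H} on a connected component of the complement of the
hyperplanes $\alpha(q)=0$.

We say that $H$ is \emph{solvable by projection} if there are vectors
$\mu_1,\dots,\mu_N$ spanning $\h$, and a non-empty open set of initial values,
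with the following property. For each solution starting in this set there exist
complex $N\times N$ matrices $X,Y_1,Y_2$ such that, for small $t$,
\begin{equation}\label{solv}
\text{the eigenvalues of }\ e^{tY_1}Xe^{tY_2}\ \text{ are }\
e^{2\mu_1(q(t))},\dots,e^{2\mu_N(q(t))}.
\end{equation}
Nothing is assumed about the dependence of the matrices on the solution. In
particular, no spin is required to be constant.

\begin{theorem}\label{thm:iff}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\R$ is a root system, possibly non-reduced, and $g_\alpha$ is
invariant under its Weyl group.
\item[(b)] $H$ is a sector of the free motion on some group $G$ as in
Section 2.2.
\item[(c)] $H$ is solvable by projection.
\end{enumerate}
\end{theorem}

\begin{proof}
If (a) holds, we apply Theorem \ref{thm:main} to the irreducible components of
$\R$ and take the product of the groups; this gives (b). If (b) holds, then
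\eqref{proj} gives \eqref{solv} with $X=e^{2\hat q(0)}$, $Y_1=J(0)^*$ and
$Y_2=J(0)$. It remains to derive (a) from (c). In the manner of the
Kovalevskaya--Painlev\'e test, we examine the branching of complex solutions at
the poles of $V$.

\smallskip
\emph{Step 1: certain functions are entire along complex solutions.}
The potential is meromorphic on $\h_\C$. Its poles lie on the hyperplanes
$\alpha(q)\in\ri\pi\mathbb Z$, whose complement $\mathcal U$ is connected. Fix
$r\ge1$, and put
\[
F_r(q)=\sum_{j=1}^Ne^{2r\mu_j(q)},\qquad d=N^{2r}.
\]
The matrix elements of $e^{tY_1}Xe^{tY_2}$ span a space of functions that is
stable under $d/dt$ and has dimension at most $N^2$. By \eqref{solv},
$F_r(q(t))$ is a homogeneous polynomial of degree $r$ in these functions. So
$F_r(q(t))$ and its first $d$ derivatives are linearly dependent.

Let $\mathcal D$ be the Hamiltonian vector field of $H$. The determinant
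\[
\det\bigl(\mathcal D^{i+j}F_r\bigr)_{0\le i,j\le d}
\]
is holomorphic on $\mathcal U\times\h_\C$. It vanishes on a non-empty open subset
of the real phase space, and hence identically. Along any local complex solution,
this determinant is the Wronskian of $F_r(q(t))$ and its first $d$ derivatives.
Therefore $F_r(q(t))$ satisfies a linear differential equation with constant
coefficients, and it extends to an entire function of $t$.

\smallskip
\emph{Step 2: solutions through a pole.}
Let $\Pi$ be a polar hyperplane, with real unit normal $e$. Write $q=y+xe$ with
$y\in\Pi$. Near a point $y_*\in\Pi$ that lies on no other polar hyperplane,
\[
V=\frac{c(\Pi)}{x^2}+V_1(x,y),\qquad
c(\Pi)=\sum\frac{g_\alpha^2}{|\alpha|^2}>0,
\]
where $V_1$ is holomorphic. The sum runs over those $\alpha\in\R_+$ for which
$\Pi$ is one of the hyperplanes $\alpha(q)\in\ri\pi\mathbb Z$.

Near $(x,y,v)=(0,y_*,0)$, choose a holomorphic, non-vanishing function $P$ with
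\[
P^2=-2c(\Pi)-x^2\bigl(\langle v,v\rangle+2V_1\bigr).
\]
Consider the system
\[
\frac{dt}{dx}=\frac xP,\qquad\frac{dy}{dx}=\frac{xv}{P},\qquad
\frac{dv}{dx}=-\frac{x\,\nabla_yV_1}{P},
\]
with initial value $(t,y,v)=(0,y_0,0)$ at $x=0$, where $y_0\in\Pi$ is near $y_*$.
This system is regular at $x=0$. For small $x\neq0$ its solutions, regarded as
functions of $t$, have zero energy and satisfy Newton's equation for $y$. Since
$\dot x=P/x\ne0$, they also satisfy Newton's equation for $x$.

We have $q=y_0+xe+O(x^2)$ and $t=x^2u(x,y_0)$, where $u$ is holomorphic and
non-vanishing. Hence $\zeta=x\sqrt u$ and $y_0$ are holomorphic coordinates on a
neighbourhood of $y_*$ in $\h_\C$. The solutions just constructed are the curves
$y_0=\text{const}$, and $t=\zeta^2$. Let $\tau$ be the holomorphic involution
$(\zeta,y_0)\mapsto(-\zeta,y_0)$. It fixes $y_*$, and its differential at $y_*$ is
the orthogonal reflection with normal $e$.

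\smallskip
\emph{Step 3: $V$ is invariant under the reflection in $\Pi$.}
By Step 1, $F_r$ is an entire function of $\zeta^2$ on each curve
$y_0=\text{const}$. Thus $F_r\circ\tau=F_r$ for all $r$. By Newton's identities,
$\tau$ permutes the holomorphic functions $e^{2\mu_j}$. So every $\mu_j\circ\tau$
is affine. Since the $\mu_j$ span $\h$, the map $\tau$ is affine, and it is
therefore the orthogonal reflection in $\Pi$.

The curves $q(\zeta)$ and $q(-\zeta)=\tau q(\zeta)$ both solve Newton's equation
with respect to the time $t=\zeta^2$. These curves fill an open set, so
$\nabla(V\circ\tau)=\nabla V$. As $\tau$ is an involution, $V\circ\tau=V$.

\smallskip
\emph{Step 4: the axioms of a root system.}
Let $\alpha,\beta\in\R$. Composing the reflections in $\alpha(q)=0$ and
$\alpha(q)=\ri\pi$, we see that $V$ is invariant under the translation by
$\ri\pi\alpha^\vee$. Hence $c(\Pi)$ takes the same value on the hyperplanes
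$\beta(q)=0$ and $\beta(q)=\ri\pi\beta(\alpha^\vee)$. Every vector of $\R_+$
proportional to $\beta$ contributes to the first value, and all contributions are
positive. So all these vectors contribute to the second value too. In particular,
\[
\beta(\alpha^\vee)\in\mathbb Z .
\]

It follows that a line meets $\R$ in a set $\{\pm\beta\}$ or
$\{\pm\beta,\pm\beta/2\}$, if it meets $\R$ at all. These vectors and their
couplings can be recovered from $V$, as follows. The spacing of the polar
hyperplanes normal to the line determines $\pm\beta$. The value of $c$ on
$\beta(q)=\ri\pi$ determines $g_\beta$. The excess of its value on $\beta(q)=0$
shows whether $\beta/2$ is present, and determines $g_{\beta/2}$.

By Step 3, $V$ is invariant under every linear reflection $s_\alpha$. Therefore
$s_\alpha$ preserves both $\R$ and the couplings. This proves (a).
\end{proof}

For example, the hyperbolic Hamiltonians built from the non-crystallographic
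systems $H_3$ and $H_4$ are not solvable by projection, whatever the size of the
matrices.

\section{Discussion}

We have shown that the hyperbolic Calogero models of all root systems come from
free motion on symmetric spaces, and that this property characterizes them among
the Hamiltonians of the form \eqref{H} with positive couplings. The exceptional
models appear once the symmetric space is allowed to have larger rank than the
model. In Theorem \ref{thm:main} they live on the same series of Hermitian
symmetric spaces as the $BC_n$ models. The step from a minuscule weight to the
shortest roots is paid for by the constant magnetic field \eqref{xiR}.

Two limitations should be stated. First, a sector is in general a proper subsystem
of the reduced system. We do not claim that the whole reduced space is spinless,
and we have not addressed the conjecture of \cite{FP1} on momenta for which it is.
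Second, Theorem \ref{thm:geo} gives only a pseudo-Riemannian space for $E_8$, and
for $F_4$ and $G_2$ outside the stated ranges. In these cases we have a Riemannian
realization with a field and a pseudo-Riemannian one without a field. We do not
know whether a Riemannian realization without a field exists. Any finite
dimensional solution of \eqref{frozen} with a positive Hermitian form would
provide one.

It would also be interesting to decide whether the sectors have quantum
counterparts. They would relate the Heckman--Opdam functions of the exceptional
root systems, at arbitrary coupling, to harmonic analysis on $SU(m,m)$.

\appendix
\section{The eigenvalues of $\Gamma$}

We compute the spectrum of the operator \eqref{Gamma} in the cases used in Theorem
\ref{thm:geo}. For $F_4$ and $G_2$, let $k_l$ be the value of $k_\alpha$ on the
long roots, and put $\kappa=k_l/k>0$. By \eqref{k}, $\kappa^2=2g_l^2/g_s^2$ for
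$F_4$, and $\kappa^2=3g_l^2/g_s^2$ for $G_2$.

\paragraph{$BC_n$, $\eta=-1$.}
Here $\Lambda=\{\pm\epsilon_i\}$. For $j\ne i$, the contributions of the roots
$\pm\epsilon_i\pm\epsilon_j$ to $\xi_1f_{\epsilon_i}$ cancel. Thus
$\xi_1f_{\epsilon_i}=-k_{2\epsilon_i}f_{\epsilon_i}$, and $\Gamma$ is the positive
scalar $2+k_{2\epsilon_i}/k$.

\paragraph{$G_2$, $\eta=-1$.}
The set $\Lambda$ is a regular hexagon. Adjacent vertices differ by a short root,
and second neighbours differ by a long root. On the Fourier mode with index
$j\in\mathbb Z/6$, the operator $\xi_1$ has the eigenvalue
\[
2k\cos(\pi j/3)+2k_l\cos(2\pi j/3).
\]
The space $\mathcal F$ is spanned by the modes with odd $j$. Hence $\Gamma$ has the
eigenvalues $1+\kappa$, $1+\kappa$ and $4-2\kappa$. It is non-negative exactly when
$\kappa\le2$.

\paragraph{$F_4$, $\eta=1$.}
The twelve pairs of short roots form three orthogonal frames. Two roots from
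different frames differ by a short root for one choice of their relative sign. Two
orthogonal roots from the same frame differ by a long root for both choices. In
the basis $f_\mu$, $\mu\in\Lambda_+$, the matrix $\Gamma$ therefore has the entry
$2$ on the diagonal, $2\kappa$ elsewhere within a frame, and $1$ between different
frames. Its eigenvalues are
\[
10+6\kappa,\qquad 6\kappa-2,\qquad 2-2\kappa,
\]
with multiplicities $1$, $2$ and $9$. It is non-negative exactly when
$1/3\le\kappa\le1$.

\paragraph{$E_8$, $\eta=-1$.}
Rescale the inner product so that $|\mu|^2=2$. Two roots differ by a root exactly
when their inner product is $1$. It follows that $\Gamma=4-\mathsf G$, where
$\mathsf G$ is the Gram matrix of the $120$ positive roots. The matrix $\mathsf G$
has rank $8$ and trace $240$. Its non-zero eigenvalues are equal, because $W$ acts
irreducibly on $\h$, and so they are all $30$. Thus $\Gamma$ has the eigenvalue $4$
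with multiplicity $112$, and the eigenvalue $-26$ with multiplicity $8$. The
signature of $\C^\Lambda\oplus Z$ is $(352,8)$.

\end{document}
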